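# A short proof of the cut-vertex theorem for non-solvable groups without $\mathrm{PSL}_2$ composition factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolfi, Pacifici, Sanus and Sotomayor classified the non-solvable finite groups without $\mathrm{PSL}_2$ composition factors whose character degree graph is connected and has a cut-vertex. We give a short proof of their theorem. It uses no classification of module actions, no regular orbit theorems and no computer calculation. It also does not use the classification of groups with disconnected degree graph.

## 1. The theorem

All groups are finite. Write $\pi(n)$ for the set of prime divisors of $n$, and $\pi(G)=\pi(|G|)$. A *degree* of $G$ is the degree of an irreducible complex character, and $\rho(G)$ is the set of primes dividing some degree. The *degree graph* $\Delta(G)$ has vertex set $\rho(G)$, and distinct primes are adjacent if their product divides some degree. A vertex is *complete* if it is adjacent to all other vertices. We write $\Delta(G)-p$ for the graph with $p$ deleted; this is $\Delta(G)$ itself if $p\notin\rho(G)$.

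**Theorem.** *Let $G$ be a non-solvable group with no composition factor isomorphic to $\mathrm{PSL}_2(u)$ for a prime power $u\ge4$. Let $R$ be its solvable radical, $K$ its solvable residual, and $p$ a prime. The following are equivalent.*

(i) *$\Delta(G)$ is connected and $p$ is a cut-vertex.*

(ii) *$\Delta(G)-p$ is disconnected.*

(iii) *One of the following holds.*

- (a) *$K\cong \mathrm{Sz}(2^a)$, $a\ge3$ is prime, $p=2^a-1$ and $\rho(G/K)\subseteq\{p\}$.*
- (b) *$K\cong \mathrm{PSL}_3(4)$, $|G:KR|\in\{1,3\}$, $p=5$ and $\rho(G/K)\subseteq\{5\}$.*
- (c) *$K\cong \mathrm M_{11}$, $G=K\times R$, $p=5$ and $\rho(R)\subseteq\{5\}$.*
- (d) *$K\cong \mathrm J_1$, $G=K\times R$, $p=2$ and $\rho(R)\subseteq\{2\}$.*

*When these conditions hold, $G/R$ is almost simple and $\rho(G)=\pi(G/R)$. Moreover, $p$ is the unique cut-vertex, and $\Delta(G)-p$ has two components, both complete graphs. Except in case* (d), *one component is a single vertex. Except in case* (d) *with $R$ abelian, $p$ is a complete vertex.*

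### Previous work

Apart from condition (ii), this is due to Dolfi, Pacifici, Sanus and Sotomayor. It is the main theorem of [8], namely Theorem 4.1, or cases (a)–(d) of Theorem A there. The connected case with a $\mathrm{PSL}_2$ composition factor is proved in the sequels [7] and is not treated here. Earlier, White [15] described the degree graphs of simple groups, and Lewis and White [12] classified the non-solvable groups with disconnected degree graph.

The proof in [8] is the only earlier one I know. It has two stages.

The first stage [8, Theorem 3.15] shows that $G/R$ is almost simple and $\rho(G)=\pi(G/R)\cup\{p\}$, allowing $\mathrm{PSL}_2$ factors. It uses [12] and the theory of modules in which the stabilizer of every non-zero vector contains a Sylow subgroup of the acting group as a normal subgroup [1, 2, 6]. In particular, it needs a theorem on the solvable radical of such a linear group, and a classification of these modules for $\mathrm{SL}_2$.

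The second stage shows that $K$ is simple. It uses modular representations of Suzuki groups, the regular orbit theorems [9, 11], and GAP computations for $\mathrm M_{11}$ and $\mathrm J_1$.

### What is new

The proof below uses none of those tools. It rests on two changes.

1. **We do not determine the vertex set inside the induction.** We fix a partition of the primes other than $p$ and show only that there is a unique non-abelian composition factor, whose order involves both parts (Proposition 2). This needs no structure theory of modules. The formula for $\rho(G)$ follows at the end.

2. **We prove that $K$ is simple without identifying any module** (Proposition 3). Taking a determinant extends a linear character to its inertia group. This disposes of $\mathrm{Sz}(2^a)$ and $\mathrm{PSL}_3(4)$ together. The same observation and short counts dispose of $\mathrm M_{11}$ and $\mathrm J_1$.

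Connectedness of $\Delta(G)$ is never assumed, which gives the extra condition (ii).

Several ingredients are borrowed. The case division for an abelian minimal normal subgroup, and the appeal to Burnside's theorem, occur inside the proof of [8, Theorem 3.15]. The non-abelian case of Proposition 2 is modelled on [6, Proposition 2.10]. It uses a colouring argument in the spirit of [4, 5], which we prove directly. Counting vectors by Sylow subgroups is standard [2], and so is extension by determinants.

## 2. Quoted results

We use Clifford theory and Gallagher's theorem freely [10]. In particular, if $N\trianglelefteq X$ and $\chi\in\mathrm{Irr}(X)$ lies over $\theta\in\mathrm{Irr}(N)$, then $\theta(1)$ divides $\chi(1)$, which divides $|X:N|\theta(1)$.

Let $T$ be a non-abelian simple group. By Burnside's theorems, $|\pi(T)|\ge3$ and no non-identity conjugacy class of $T$ has prime power size. By the classification of finite simple groups, $\mathrm{Out}(T)$ is solvable.

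We also quote the following four results, all used in [8] as well. The first three depend on the classification.

**(Q1) Itô–Michler.** A prime $s$ lies outside $\rho(X)$ if and only if $X$ has a normal abelian Sylow $s$-subgroup. Hence $\rho(X)=\pi(X)$ if $X$ is almost simple, and $X$ is solvable if $|\rho(X)|\le1$.

**(Q2) Moretó–Tiep** ([13, Theorem 2.7]; see [6, Proposition 2.8]). Let $X$ be almost simple with socle $T$, and let $t\in\pi(X)\setminus\pi(T)$. Then $T$ is of Lie type, and $t$ is adjacent in $\Delta(X)$ to every prime in $\pi(T)$ except possibly the defining characteristic. (No such $t$ exists for the groups with two defining characteristics.)

**(Q3) White** [15]. Let $S$ be a non-abelian simple group that is neither a group $\mathrm{PSL}_2(u)$ nor in Table 1. Then one of the following holds:

- $\Delta(S)$ is complete;
- $S$ is $A_8$ or $\mathrm M_{23}$, and $\Delta(S)$ lacks exactly one edge;
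- $S$ is $\mathrm{PSL}_3(u)$ (put $\varepsilon=1$) or $\mathrm{PSU}_3(u)$ (put $\varepsilon=-1$), $u>2$, and every prime dividing $(u+\varepsilon)(u^2+\varepsilon u+1)$ is a complete vertex.

The last two factors are coprime and greater than $1$. So in every case $\Delta(S)$ has at least two complete vertices.

**(Q4)** [10, Theorem 15.16]. Let a Frobenius group with kernel $F$ and complement $H$ act on a finite-dimensional vector space $U$, in characteristic not dividing $|F|$. If $C_U(F)=0$, then $\dim U=|H|\dim C_U(H)$.

Finally, we need the following data from the Atlas [3] and from Suzuki [14]. Throughout, $q=2^a$ with $a\ge3$ odd, and $q_\pm=q\pm\sqrt{2q}+1$. Thus $q_+q_-=q^2+1$ and $|\mathrm{Sz}(q)|=q^2(q-1)(q^2+1)$.

**Table 1.**

| $S$ | Degrees $>1$ | Orders of maximal subgroups | Schur multiplier | Order of $\mathrm{Out}(S)$ |
|---|---|---|---|---|
| $\mathrm{Sz}(q)$ | $q^2$, $(q-1)\sqrt{q/2}$, $q^2+1$, $(q-1)q_\pm$ | for prime $a$: $q^2(q-1)$, $2(q-1)$, $4q_\pm$ | $2\times2$ if $q=8$, otherwise $1$ | $a$ |
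| $\mathrm{PSL}_3(4)$ | 20, 35, 45, 63, 64 | 960, 360, 168, 72 | $4\times4\times3$ | 12 |
| $\mathrm M_{11}$ | 10, 11, 16, 44, 45, 55 | 720, 660, 144, 120, 48 | 1 | 1 |
| $\mathrm J_1$ | 56, 76, 77, 120, 133, 209 | 660, 168, 120, 114, 110, 60, 42 | 1 | 1 |

**(D1)** The perfect central extensions $2.\mathrm{Sz}(8)$, $2.\mathrm{PSL}_3(4)$ and $3.\mathrm{PSL}_3(4)$ have irreducible characters of degree $40$, $28$ and $84$, respectively.

**(D2)** The groups $\mathrm{Sz}(q)$ and $\mathrm{PSL}_3(4)$ have non-abelian Sylow $2$-subgroups. They have at most two irreducible characters of each even degree.

**(D3)** $\mathrm{PSL}_3(4)$ has exactly two irreducible characters of degree $45$ and two of degree $63$. The outer automorphisms fixing all four form a group of order $3$.

**(D4)** $\mathrm M_{11}$ has $55$ Sylow $3$-subgroups, of order $9$, and contains a Frobenius group $3^2{:}Q_8$. The group $\mathrm J_1$ has $2926$ Sylow $3$-subgroups, of order $3$, and contains Frobenius groups $2^3{:}7$ and $19{:}3$.

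## 3. There is one non-abelian composition factor

Fix a prime $p$ and a partition of all the other primes into sets $A$ and $B$. Call a group *separated* if none of its degrees is divisible both by a prime in $A$ and by a prime in $B$. This property passes to normal subgroups and quotients.

If $\Delta(G)-p$ is disconnected, we can choose $A$ and $B$ so that $G$ is separated and $\rho(G)$ meets both sets.

**Lemma 1.** *Let $N\trianglelefteq X$, and let $\theta\in\mathrm{Irr}(N)$ have inertia group $I$. Let $s$ be a prime that divides $\chi(1)$ for no $\chi\in\mathrm{Irr}(X|\theta)$. Then $s\nmid|X:I|$. Moreover, $I/N$ has a normal abelian Sylow $s$-subgroup in each of these cases:*

1. *$N$ is a Sylow subgroup of $X$;*
2. *$N$ is abelian and complemented in $X$;*
3. *$N$ is an abelian $s$-group.*

*Proof.* By the Clifford correspondence, $s\nmid|X:I|\psi(1)$ for every $\psi\in\mathrm{Irr}(I|\theta)$. By Gallagher's theorem and (Q1), it remains to show that $\theta$ extends to $I$.

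In case 1 this is [10, Corollary 8.16]. In case 2, if $H$ is a complement, then $nh\mapsto\theta(n)$ for $n\in N$ and $h\in H\cap I$ is an extension. In case 3, take $\psi\in\mathrm{Irr}(I|\theta)$. The linear character $\det\psi$ restricts to $\theta^{\psi(1)}$ on $N$. Since $\psi(1)$ is prime to the order of $\theta$, some power of $\det\psi$ extends $\theta$. ∎

**Proposition 2.** *Let $G$ be non-solvable and separated, and suppose that $\rho(G)$ meets both $A$ and $B$. Then $G$ has exactly one non-abelian composition factor $S$, counted with multiplicity, and $\pi(S)$ meets both $A$ and $B$.*

*Proof.* We use induction on $|G|$. Let $M$ be a minimal normal subgroup.

**Case 1: $M$ is abelian.** By induction, it suffices to show that $\rho(G/M)$ meets both sets. Suppose, by symmetry, that it misses $B$. Choose $t\in\rho(G)\cap B$ and $Q\in\mathrm{Syl}_t(G)$. By (Q1), $QM\trianglelefteq G$ and $QM/M$ is abelian. We choose a solvable normal subgroup $N\ge M$ and a character $\theta\in\mathrm{Irr}(N)$ as follows.

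- If $M$ is a $t$-group, then $Q\trianglelefteq G$, so $Q$ is non-abelian by (Q1). Take $N=Q$ and $\theta$ non-linear.

- Otherwise $Q$ is abelian, so it is not normal in $G$ by (Q1). Hence $Q$ does not centralize $M$. The subgroup $C_M(Q)=M\cap Z(QM)$ is normal in $G$, so it is trivial. By the Frattini argument, $N_G(Q)$ is then a complement to $M$. Take $N=M$ and any $\theta$ not fixed by $Q$. All Sylow $t$-subgroups of $G$ are $M$-conjugate to $Q$, so none of them fixes $\theta$.

In both cases $t$ divides every degree of $G$ over $\theta$, so no prime in $A$ divides any such degree. Apply Lemma 1 to every $s\in A$. The product of the resulting normal Sylow subgroups of $I/N$ is an abelian Hall $A$-subgroup of $G/N$.

Let $S$ be a non-abelian composition factor of $G/N$. It too has an abelian Hall $A$-subgroup. Since $\pi(S)\subseteq\rho(G/M)\subseteq A\cup\{p\}$, this subgroup is non-trivial and has $p$-power index. Its elements therefore lie in classes of $p$-power size, contrary to Burnside's theorem.

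**Case 2: $M=T_1\times\dots\times T_k$, with each $T_i$ isomorphic to a non-abelian simple group $T$.** Put $C=C_G(M)$. It suffices to show that $\pi(T)$ meets both $A$ and $B$. Indeed, $M\times C$ is separated, so this forces $k=1$ and $\rho(C)\subseteq\{p\}$. Then $C$ and $G/MC\le\mathrm{Out}(T)$ are solvable.

Suppose, by symmetry, that $\pi(T)$ misses $B$. Then $|\pi(T)\cap A|\ge2$. Choose $t\in\rho(G)\cap B$, and let $N$ be the kernel of the action of $G$ on the indices $1,\dots,k$.

As $M\times C$ is separated, $t\notin\rho(C)$. Hence $t$ divides $|G:C|$. The group $N/C$ embeds in the direct product of the almost simple groups $N/C_N(T_i)$. These are separated, so their orders are prime to $t$ by (Q2). Therefore $t$ divides $|G:N|$.

Let $Q\in\mathrm{Syl}_t(G)$ and let $\Gamma$ be its set of fixed indices. Since $Q\not\le N$, there is an index $j\notin\Gamma$. Choose $\alpha\in\mathrm{Irr}(T)$ with $\alpha(1)$ divisible by a prime in $A$. There is a non-linear $\beta\in\mathrm{Irr}(T)$ with $\beta(1)\ne\alpha(1)$, since otherwise $|T|\equiv1\pmod{\alpha(1)}$.

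Let $\theta\in\mathrm{Irr}(M)$ have component $\alpha$ at $j$, component $\beta$ at each index in $\Gamma$, and trivial components elsewhere. Comparing the degrees of the components, we see that its inertia group fixes $j$ and stabilizes $\Gamma$.

Since $G$ is separated, $t$ divides no degree over $\theta$. By Lemma 1, the inertia group contains some $Q_1\in\mathrm{Syl}_t(G)$. Both $Q$ and $Q_1$ are Sylow subgroups of the setwise stabilizer of $\Gamma$, so they are conjugate in it. Hence the set of fixed indices of $Q_1$ is exactly $\Gamma$. But $Q_1$ fixes $j$, a contradiction. ∎

### The possibilities for $S$

The factor $S$ in Proposition 2 is separated, so $\Delta(S)-p$ is disconnected. In particular, no prime other than $p$ is a complete vertex of $\Delta(S)$. Assume that $S$ is not a group $\mathrm{PSL}_2(u)$. By (Q3), it is in Table 1, and we can read off its graph.

- For $\mathrm{Sz}(q)$, every prime dividing $q-1$ is a complete vertex. So $2^a=p^e+1$ for some $e$. Reducing modulo $4$ shows that $e$ is odd. Then $(p^e+1)/(p+1)$ is an odd divisor of $2^a$, so $e=1$. Thus $p=2^a-1$, and $a$ is prime.
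- For $\mathrm{PSL}_3(4)$ and $\mathrm M_{11}$, the vertex $5$ is complete, so $p=5$.
- The graph of $\mathrm J_1$ is the union of the triangles $\{2,3,5\}$, $\{2,7,19\}$ and $\{7,11,19\}$. It is connected, and its only cut-vertex is $2$.

In each case $\Delta(S)-p$ has exactly two components, both complete. Interchanging $A$ and $B$ if necessary, we obtain Table 2.

**Table 2.**

| $S$ | $p$ | $\pi(S)\cap A$ | $\pi(S)\cap B$ | $B$-part of the order |
|---|---|---|---|---|
| $\mathrm{Sz}(q)$, $a$ prime | $q-1$ | $\{2\}$ | $\pi(q^2+1)$ | $q^2+1$ |
| $\mathrm{PSL}_3(4)$ | 5 | $\{2\}$ | $\{3,7\}$ | 63 |
| $\mathrm M_{11}$ | 5 | $\{3\}$ | $\{2,11\}$ | 176 |
| $\mathrm J_1$ | 2 | $\{3,5\}$ | $\{7,11,19\}$ | 1463 |

The number in the last column divides the order of no maximal subgroup of $S$. Therefore:

$$\text{every proper subgroup of } S \text{ has index divisible by a prime in } B.\tag{1}$$

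## 4. The solvable residual is simple

**Proposition 3.** *Let $S,p,A,B$ be as in Table 2. Let $K$ be a perfect separated group with a solvable normal subgroup $L$ such that $K/L\cong S$. Then $L=1$.*

*Proof.* Suppose not. Passing to a quotient, we may assume that $L$ is minimal normal in $K$. So $L$ is an elementary abelian $r$-group for some prime $r$.

If $L$ is central, then $|L|=r$. By the Schur multipliers in Table 1, $K$ is one of the three groups in (D1). The degrees given there show that none of them is separated.

Hence $V=\mathrm{Irr}(L)$, written additively, is a faithful irreducible $\mathbb F_rS$-module. Let $0\ne v\in V$. Its stabilizer $S_v$ is proper, so by (1) every degree of $K$ over $v$ is divisible by a prime in $B$. No such degree is then divisible by a prime in $A$. For every $s\in A$, Lemma 1 gives:

- **(∗)** $S_v$ contains a Sylow $s$-subgroup of $S$;
- **(∗∗)** if $r=s$, that subgroup is abelian and normal in $S_v$.

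By (∗), if $s\in A$ and $Q\in\mathrm{Syl}_s(S)$, the conjugates of $C_V(Q)$ cover $V$. Thus

$$|V:C_V(Q)|\le|\mathrm{Syl}_s(S)|.\tag{2}$$

Note also that if $1\ne F\le S$ has order prime to $r$, then $V=C_V(F)\oplus[V,F]$ and $[V,F]\neq0$. If $F$ is the kernel of a Frobenius subgroup of $S$, we may apply (Q4) to $[V,F]$.

**$S=\mathrm{Sz}(q)$ or $\mathrm{PSL}_3(4)$.** Here $2\in A$, so all orbits on $V$ have odd length. If $r$ were odd, an involution would send some non-zero $v$ to $-v$. The orbit of $v$ would be closed under negation and so have even length. Hence $r=2$. By (∗∗), $S$ has abelian Sylow $2$-subgroups, contrary to (D2).

**$S=\mathrm M_{11}$.** Here $3\in A$. Let $Q\in\mathrm{Syl}_3(S)$ and $W=C_V(Q)$. If $r\ne3$, then (Q4) for $3^2{:}Q_8$ gives $|V:W|=|[V,Q]|\ge2^8>55$, contrary to (2).

So $r=3$. By (∗∗), each non-zero vector is fixed by exactly one Sylow $3$-subgroup. Hence $|V|-1=55(|W|-1)$, that is,

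$$|W|\,\bigl(55-|V:W|\bigr)=54.$$

By faithfulness and (2), $|V:W|$ is $3$, $9$ or $27$. But none of $52$, $46$ and $28$ divides $54$.

**$S=\mathrm J_1$.** Here $3,5\in A$. If $r$ is odd, then (Q4) for $2^3{:}7$ gives a non-zero vector fixed by an element of order $7$. By (∗), its stabilizer has order divisible by $105$. Table 1 shows that no proper subgroup has this property.

So $r=2$. Take a Frobenius subgroup with kernel $F$ of order $19$ and complement $Q\in\mathrm{Syl}_3(S)$, and put $U=[V,F]$. Since $2$ has order $18$ modulo $19$, we have $\dim U\ge18$. By (Q4), $\dim C_U(Q)=\frac13\dim U$. Therefore

$$|V:C_V(Q)|\ge|U:C_U(Q)|\ge2^{12}>2926,$$

contrary to (2). ∎

## 5. Proof of the Theorem

Suppose for the moment that the solvable residual $K$ of $G$ is one of the simple groups in Table 2. Then $C_G(K)$ embeds in $G/K$, so it is solvable. Also $R\cap K=1$. Hence $R=C_G(K)$, the group $G/R$ is almost simple, and

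$$\ell:=|G:KR|\quad\text{divides}\quad|\mathrm{Out}(K)|.$$

So $G=K\times R$ if $K$ is $\mathrm M_{11}$ or $\mathrm J_1$, and $\ell\in\{1,a\}$ if $K$ is a Suzuki group. The next lemma serves both directions of the proof.

**Lemma 4.** *In this situation, let $K$ be $\mathrm{Sz}(q)$ or $\mathrm{PSL}_3(4)$, and suppose that $\ell$ is odd.*

1. *If $\theta\in\mathrm{Irr}(K)$ has even degree, the degrees of $G$ over $\theta$ are exactly the numbers $\theta(1)\beta(1)$ with $\beta\in\mathrm{Irr}(G/K)$.*
2. *The odd primes in $\pi(G/R)$ are pairwise adjacent in $\Delta(G)$.*

*Proof.* By Table 1, $\ell$ is $1$ or a prime. The $G$-orbit of $\theta$ has length dividing $\ell$, and at most $2$ by (D2). So $\theta$ is invariant. Since $G/KR$ is cyclic, $\theta\times1_R$ extends to $G$ [10, Corollary 11.22]. Gallagher's theorem gives part 1.

By Table 1, the odd primes in $\pi(K)$ are pairwise adjacent in $\Delta(K)$. The only possible further prime in $\pi(G/R)$ is $\ell$, and (Q2) applies to it. This gives part 2. ∎

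The implication (i) ⇒ (ii) is immediate.

### (ii) ⇒ (iii)

Choose $A$ and $B$ so that $G$ is separated and $\rho(G)$ meets both. By Section 3, $G$ has a unique non-abelian composition factor $S$, and we may assume that $S,p,A,B$ are as in Table 2.

Let $L$ be a maximal normal subgroup of $K$. As $K$ is perfect, $K/L\cong S$ and $L$ is solvable. Proposition 3 gives $K\cong S$.

The normal subgroup $K\times R$ is separated, and $\rho(K)$ meets both $A$ and $B$. Hence $\rho(R)\subseteq\{p\}$. If $K$ is $\mathrm M_{11}$ or $\mathrm J_1$, this gives (c) or (d).

If $K\cong\mathrm{PSL}_3(4)$, then $G$ fixes the four characters in (D3). Otherwise one of them would have an orbit of length $2$, giving a degree of $G$ divisible by $6$. So $\ell\in\{1,3\}$. Thus Lemma 4 applies in both remaining cases.

It remains to show that $\rho(G/K)\subseteq\{p\}$. The group $G/K$ has a normal subgroup of index $\ell$ isomorphic to $R$, so $\rho(G/K)\subseteq\{p\}\cup\pi(\ell)$. We may therefore assume $\ell>1$. Then $\ell$ is $a$ or $3$, respectively, so it is an odd prime smaller than $p$. Lemma 4(2) shows that $\ell\in B$. Since $2\in A$, Lemma 4(1) now shows that $\ell\notin\rho(G/K)$. This gives (a) or (b).

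### (iii) ⇒ (i), and the remaining assertions

In each of the cases (a)–(d), $K$ and $p$ are as in Table 2, $G/R$ is almost simple, $\ell$ is odd and $\rho(R)\subseteq\{p\}$. If $\chi\in\mathrm{Irr}(G)$ lies over $\theta\in\mathrm{Irr}(K)$, restriction to $K\times R$ shows that

$$\chi(1)\ \text{ divides }\ \ell\,\theta(1)\,p^i\quad\text{for some } i\ge0.\tag{3}$$

Since $p\in\pi(K)$, this and (Q1) give $\rho(G)=\pi(G/R)$.

*Cases* (a) *and* (b). Here $p$ is odd. If $\chi(1)$ is even, then $\theta(1)$ is even by (3). By Table 1, $\theta(1)$ is then a $\{2,p\}$-number. By Lemma 4(1) and the hypothesis on $G/K$, so is $\chi(1)$.

As $2$ and $p$ are adjacent in $\Delta(K)$, it follows that $p$ is the unique neighbour of $2$ in $\Delta(G)$. By Lemma 4(2), the odd vertices form a complete graph. Hence $p$ is a complete vertex, and $\Delta(G)-p$ has two complete components, $\{2\}$ and $\rho(G)\setminus\{2,p\}$.

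*Cases* (c) *and* (d). Here $G=K\times R$. If $R$ is abelian, then $\Delta(G)=\Delta(K)$. Otherwise $\Delta(G)$ is obtained from $\Delta(K)$ by joining $p$ to every other vertex. In either event $\Delta(G)$ is connected, and $\Delta(G)-p=\Delta(K)-p$ has the two complete components listed in Table 2. The vertex $p$ is complete unless $K\cong\mathrm J_1$ and $R$ is abelian.

Thus in all cases $\Delta(G)$ is connected and $p$ is a cut-vertex. If $p$ is complete, no other vertex can be a cut-vertex. Otherwise $\Delta(G)=\Delta(\mathrm J_1)$, whose only cut-vertex is $2=p$. ∎
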